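\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\T}{\mathcal{T}(\underline{GL}_t)}
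\newcommand{\kar}{\underline{\Rep}(GL_t(\F_q))}
\newcommand{\dplus}{\dot{+}}

\begin{document}

\title{The Deligne category of the finite general linear group: a short proof of the universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud and Heidersdorf proved that Knop's interpolation category $\kar$ is freely generated, as a symmetric monoidal category, by an $\F_q$-linear Frobenius space of dimension $t$. We give a short proof of their theorem, with no string diagrams and no induction. A trace argument shows that the construction of the functor is invariant under change of basis, and in suitable bases the composition law comes down to two scalar identities.

The proof does not use three of the axioms of a Frobenius space, among them the Cancellation Axiom. These axioms are therefore redundant.
\end{abstract}

\maketitle

\section{Introduction}

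\subsection{}
Deligne's category $\underline{\Rep}(S_t)$, $t\in\C$, interpolates the representations of the symmetric groups. Symmetric monoidal (SM) functors out of it correspond to special commutative Frobenius algebras of dimension $t$ (see \cite{Del07}). Knop constructed in \cite{K} a similar family $\kar$ for the groups $GL_n(\F_q)$. Its morphisms are built from linear relations over $\F_q$, and its generating object $\V_t$ plays the role of the permutation representation $\V_n=\C\F_q^n$.

The representation $\V_n$ is a Frobenius algebra, and the vector space operations of $\F_q^n$ act on it. In \cite{EAH}, Entova-Aizenbud and Heidersdorf axiomatized this structure under the name of an \emph{$\F_q$-linear Frobenius space} (see Definition \ref{def:Frob}). The purpose of this article is to give a short proof of their main result, \cite[Theorem 8.1.1]{EAH}:

\begin{theorem*}[see Theorem \ref{thrm:main}]
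For every $\F_q$-linear Frobenius space $\V$ of dimension $t$ in a Karoubi additive rigid SM category $\cC$, there is a SM functor
$$F_{\V}:\kar\longrightarrow\cC,\qquad \V_t\longmapsto \V.$$
\end{theorem*}

Here is the argument. The space $\V$ is a vector space object among the cocommutative coalgebras in $\cC$. By the Yoneda lemma, each matrix $A$ therefore gives a coalgebra morphism $\mu_A$ between tensor powers of $\V$. We send the linear relation $\{(Au,Bu)\}$ to $\mu_B\circ\mu_A^*$, where $*$ denotes the transpose.

The key point is that \emph{every} coalgebra automorphism $g$ of a special commutative Frobenius algebra satisfies $g^*=g^{-1}$. Hence we may change bases freely. The identities needed for the composition law then split into tensor products of tautologies and of the two identities
$$\eps^*\circ\eps=t,\qquad z^*\circ z=1,$$
where $\eps$ is the unit of $\V$ and $z$ is its zero vector.

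In \cite[Sections 6, 7]{EAH}, the rules for multiplying the $\mu_A$ are proved by induction on string diagrams. The equality $\mu_A^*=\mu_{A^{-1}}$ is derived there from the Cancellation Axiom, one type of elementary matrix at a time, and the composition law is obtained by a diagrammatic row reduction. Section \ref{sec:matrices} below replaces these three steps. No result of \cite{EAH} is used. We also recover the classification of SM functors out of $\kar$ (Corollary \ref{cor:equiv}), and show that three of the axioms follow from the others (Corollary \ref{cor:redundant}). The second universal property in \cite{EAH}, which concerns $GL_\infty(\F_q)$, is not discussed here.

Several ingredients are due to others. The morphisms $\mu_A$ and the equality $\mu_A^*=\mu_{A^{-1}}$ come from \cite{EAH}. The reduction of the composition law to a rule for surjections and a rule for cartesian squares is Knop's presentation of his categories \cite[Theorem 3.1]{K3}; we include the few lines that we need. Coulembier, Harman and Snowden \cite{CHS} describe functors out of general oligomorphic tensor categories by means of \'etale algebras, and this has a similar flavour. Our trace argument is the dual form of the known fact that the Frobenius form of an \'etale algebra is its trace form (cf. \cite[Section 8]{Del07}, \cite[Section 3.1]{CHS}).

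Linear relations without the parameter $t$ were presented by generators and relations by Bonchi, Soboci\'nski and Zanasi \cite{BSZ}, who also work with pullbacks of matrices, and by Baez and Erbele \cite{BE}. Their relations include a second Frobenius structure, for the addition, which is not among our hypotheses. These papers also contain versions of Lemma \ref{lem:mu}, whose proof below is the usual one for algebraic theories. The decomposition of a pair of linear maps used in Proposition \ref{prop:square} is classical; see \cite{FMPR} for such decompositions in graphical linear algebra. Our contribution is the observation that the trace argument and this decomposition together suffice to verify Knop's relations.

\subsection{Structure of the paper}
Section \ref{sec:notn} fixes notation, and Sections \ref{sec:Deligne} and \ref{sec:Frob} recall the definitions of $\kar$ and of Frobenius spaces. In Section \ref{sec:matrices} we construct the morphisms $\mu_A$ and compose them with their transposes. In Section \ref{sec:univ} we deduce the theorem and its corollaries.

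\section{Notation}\label{sec:notn}

\subsection{Matrices}
A matrix $A\in Mat_{k\times s}(\F_q)$ is identified with a linear map $\F_q^s\to\F_q^k$; we allow $s=0$ and $k=0$. We write $I$ for an identity matrix and $A\oplus B$ for the block diagonal matrix with blocks $A,B$.

\subsection{SM categories and coalgebras}
Throughout, $\cC$ is a $\C$-linear SM category with unit $\triv$ and symmetry $\sigma$, and SM functors are $\C$-linear. We suppress the associativity and unit constraints, and often the sign $\circ$.

Let $\Coalg(\cC)$ be the category of cocommutative counital coalgebras in $\cC$. It has finite products (see \cite{Fox}): the terminal object is $\triv$ and the product is $\otimes$. The projections are given by the counits, the diagonal of a coalgebra is its comultiplication, and $\sigma$ interchanges the two factors of a product.

\subsection{Frobenius algebras}\label{ssec:Frob_alg}
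A \emph{Frobenius algebra} will always be special and commutative. Thus it is an object $W$ which is a commutative algebra $(m,\eps)$ and a cocommutative coalgebra $(m^*,\eps^*)$, with
$$m^*m=(\id\otimes m)(m^*\otimes\id)=(m\otimes\id)(\id\otimes m^*),\qquad mm^*=\id .$$
We recall some standard facts. The $\sigma$-invariant morphisms $ev=\eps^*m$ and $coev=m^*\eps$ make $W$ self-dual, and
$$\dim W=ev\circ coev=\eps^*mm^*\eps=\eps^*\eps.$$
A tensor product of Frobenius algebras is a Frobenius algebra, with the operations taken factor by factor. Any morphism $f:W\to W'$ in $\cC$ between Frobenius algebras has a \emph{transpose} $f^*:W'\to W$, which is characterized by either of the equalities
\begin{equation}\label{eq:transpose}
ev\,(f\otimes\id)=ev\,(\id\otimes f^*),\qquad (f\otimes\id)\,coev=(\id\otimes f^*)\,coev .
\end{equation}
We have $(gf)^*=f^*g^*$, $(f\otimes g)^*=f^*\otimes g^*$ and $f^{**}=f$. The transposes of $m$ and $\eps$ are $m^*$ and $\eps^*$, so the notation is consistent.

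\section{The Deligne category}\label{sec:Deligne}

\subsection{Linear relations}
Fix $t\in\C$, with the convention $0^0=1$. We recall Knop's category $\T$ from \cite{K}. It has objects $[k]$, $k\geq0$, and $\Hom([s],[k])$ has a basis $\{h_L\}$ indexed by the subspaces $L\subset\F_q^s\oplus\F_q^k$. For such an $L$ and for $M\subset\F_q^k\oplus\F_q^l$, put
$$N(M,L)=\{(x,y,w)\;|\;(x,y)\in L,\ (y,w)\in M\}.$$
Let $M\diamond L$ be the image of the projection $(x,y,w)\mapsto(x,w)$ on $N(M,L)$, and let $e(M,L)$ be the dimension of its kernel. Composition is defined by
$$h_M\circ h_L=t^{e(M,L)}\,h_{M\diamond L}.$$
The tensor product is $[s]\otimes[s']=[s+s']$ and $h_L\otimes h_{L'}=h_{L\oplus L'}$, where $L\oplus L'$ is viewed inside $\F_q^{s+s'}\oplus\F_q^{k+k'}$. For a matrix $A$ we write $h_A$ for the morphism attached to its graph $\{(x,Ax)\}$. The identities and the symmetries of $\T$ are the $h_A$ for the corresponding permutation matrices $A$.

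The category $\kar$ is the additive Karoubi envelope of $\T$, and $\V_t:=[1]$.

\subsection{Orthogonal indexing}
In \cite{EAH} the basis is labelled by annihilators: $f_R=h_{R^\perp}$. The composition law there reads $f_S\circ f_R=t^{d(R,S)}f_{S\star R}$. Here, with $K=(R,0)+(0,S)\subset\F_q^{s+k+l}$, one sets $S\star R=\{(u,v)\,|\,(u,0,v)\in K\}$, and $d(R,S)$ is the codimension of the projection of $K$ to the middle factor $\F_q^k$.

This defines the same category. Indeed, let $L=R^\perp$ and $M=S^\perp$, so that $N(M,L)=K^\perp$. Then $(u,v)$ annihilates $M\diamond L$ exactly when $(u,0,v)\in K$, so $M\diamond L=(S\star R)^\perp$. Also, $(0,y,0)\in K^\perp$ exactly when $y$ annihilates the projection of $K$ to $\F_q^k$, so $e(M,L)=d(R,S)$. Finally, taking annihilators commutes with $\oplus$.

\section{Frobenius linear spaces}\label{sec:Frob}

\subsection{Definition}
The following is \cite[Definition 5.1.1]{EAH}, with the axioms regrouped.

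\begin{definition}\label{def:Frob}
An \emph{$\F_q$-linear Frobenius space} in $\cC$ is a Frobenius algebra $\V$, together with morphisms $\dplus:\V\otimes\V\to\V$, $z:\triv\to\V$ and $\mu_a:\V\to\V$ for $a\in\F_q$, subject to three groups of axioms.
\begin{enumerate}[label=(A\arabic*)]
\item\label{ax:lin} The operation $\dplus$ is associative and commutative with unit $z$. Moreover $\mu_1=\id$, $\mu_0=z\eps^*$, and for all $a,b\in\F_q$,
$$\mu_a\mu_b=\mu_{ab},\qquad \mu_{a+b}=\dplus\circ(\mu_a\otimes\mu_b)\circ m^*,\qquad \mu_a\circ\dplus=\dplus\circ(\mu_a\otimes\mu_a).$$
\item\label{ax:coalg} The morphisms $\dplus$, $z$ and $\mu_a$ ($a\neq0$) are morphisms of coalgebras.
\item\label{ax:extra} We have $m(\mu_a\otimes\mu_a)=\mu_am$ for $a\neq0$, $m(z\otimes z)=z$, and the Cancellation Axiom
$$m\circ(\dplus\otimes\dplus)\circ(\id\otimes m^*\otimes\id)=\dplus\circ(\id\otimes m)\circ(\sigma\otimes\id).$$
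\end{enumerate}
We call $m,\eps,m^*,\eps^*,\dplus,z,\mu_a$ the \emph{structure morphisms}. We say that $\V$ has \emph{dimension} $t\in\C$ if $\dim\V=t\id_\triv$.
\end{definition}

\subsection{The generating object}
The next example is needed only to identify the structure morphisms of $\V_t$ and for the corollaries in Section \ref{ssec:cor}.

\begin{example}\label{ex:Vt}
On $\V_t=[1]$, define $m^*,\eps^*,\dplus,z,\mu_a$ to be the morphisms $h_A$ for the linear maps
\begin{equation}\label{eq:elementary}
x\mapsto(x,x),\qquad \F_q\to0,\qquad (x,y)\mapsto x+y,\qquad 0\to\F_q,\qquad x\mapsto ax .
\end{equation}
Define $m$ and $\eps$ by reversing the first two graphs. Then $\V_t$ is an $\F_q$-linear Frobenius space.

Indeed, all structure morphisms other than $\eps$ are graphs of partially defined linear maps, and these compose with no factor $t$. So every axiom other than the unit law for $\eps$ is an identity of partial maps, which is seen by evaluation. For instance, the three sides of the Frobenius relation are $(x,x)\mapsto(x,x)$, and the two sides of the Cancellation Axiom are $(x,y,x)\mapsto x+y$. In $m(\eps\otimes\id)$ the middle variable $(x,x)$ is determined by the source $x$, which gives the unit law. In $\eps^*\eps$ the middle variable is free, so $\dim\V_t=t$.
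\end{example}

\section{Composing the morphisms $\mu_A$ and their transposes}\label{sec:matrices}

In this section $\V$ is a Frobenius algebra of dimension $t$ in $\cC$, with morphisms $\dplus,z,\mu_a$ satisfying \ref{ax:lin} and \ref{ax:coalg}.

\subsection{The morphisms $\mu_A$}

\begin{lemma}\label{lem:mu}
There are coalgebra morphisms $\mu_A:\V^{\otimes s}\to\V^{\otimes k}$, for $A\in Mat_{k\times s}(\F_q)$, such that
$$\mu_{BA}=\mu_B\,\mu_A,\qquad \mu_{A\oplus B}=\mu_A\otimes\mu_B .$$
Permutation matrices give the corresponding permutations of the tensor factors, and the maps \eqref{eq:elementary} give $m^*,\eps^*,\dplus,z,\mu_a$ respectively.
\end{lemma}

\begin{proof}
For $X\in\Coalg(\cC)$, let $\V(X)$ be the set of coalgebra morphisms $X\to\V$. Since $\V^{\otimes k}$ is a $k$-fold product in $\Coalg(\cC)$, the coalgebra morphisms $X\to\V^{\otimes k}$ form the set $\V(X)^k$.

By \ref{ax:coalg}, the morphisms $\dplus$, $z$ and all the $\mu_a$, including $\mu_0=z\eps^*$, lie in $\Coalg(\cC)$. Composing with them gives an addition, a zero and a scalar multiplication on $\V(X)$, natural in $X$. As $m^*$ is the diagonal of $\V$, the axioms \ref{ax:lin} say that $\V(X)$ is an $\F_q$-vector space.

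Multiplication by $A$ is thus a natural map $\V(X)^s\to\V(X)^k$. By the Yoneda lemma, it is induced by a unique coalgebra morphism $\mu_A$. In each of the asserted equalities, the two sides induce the same map on tuples of vectors in $\V(X)$ for all $X$, so they are equal.
\end{proof}

\subsection{Invertible matrices}

\begin{lemma}\label{lem:orth}
Let $W$ be a Frobenius algebra and let $g$ be an automorphism of the coalgebra $W$. Then $g^*=g^{-1}$. In particular, $\mu_G^*=\mu_G^{-1}$ for every invertible matrix $G$.
\end{lemma}

\begin{proof}
The Frobenius relation gives $(\id\otimes ev)(m^*\otimes\id)=(\id\otimes\eps^*)\,m^*m=m$. Since $m\circ coev=mm^*\eps=\eps$, the unit is the partial trace of the comultiplication:
$$\eps=(\id\otimes ev)(m^*\otimes\id)\,coev .$$
It is therefore fixed by $g$. Explicitly, let $h=g^{-1}$. Using $(g\otimes\id)\,m^*=(\id\otimes h)\,m^*g$, then \eqref{eq:transpose}, and then $h^*g^*=\id$, we get
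\begin{align*}
g\eps&=\bigl(\id\otimes ev\,(h\otimes\id)\bigr)\,(m^*\otimes\id)\,(g\otimes\id)\,coev\\
&=(\id\otimes ev)\,(m^*\otimes h^*g^*)\,coev=\eps .
\end{align*}
Hence
$$(\id\otimes gg^*)\,coev=(g\otimes g)\,m^*\eps=m^*g\eps=coev,$$
which means that $gg^*=\id$. For the last claim, take $g=\mu_G$, which is a coalgebra automorphism by Lemma \ref{lem:mu}.
\end{proof}

\subsection{Surjective matrices}

\begin{lemma}\label{lem:surj}
If $E:\F_q^n\to\F_q^d$ is surjective, then $\mu_E\,\mu_E^*=t^{n-d}\id$.
\end{lemma}

\begin{proof}
Write $E$ as an invertible matrix $G$ followed by the projection onto the first $d$ coordinates. Then $\mu_E=\bigl(\id\otimes(\eps^*)^{\otimes(n-d)}\bigr)\mu_G$. By Lemma \ref{lem:orth},
$\mu_E\mu_E^*=\id\otimes(\eps^*\eps)^{\otimes(n-d)}=t^{n-d}\id$.
\end{proof}

\subsection{Cartesian squares}

\begin{proposition}\label{prop:square}
Consider a square of matrices
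$$\begin{CD}U@>Q>>Y\\ @VPVV @VVCV\\ X@>B>>Z\end{CD}$$
which is cartesian, that is, $(P,Q)$ maps $U$ isomorphically onto $\{(x,y)\,|\,Bx=Cy\}$. Then
\begin{equation}\label{eq:square}
\mu_C^*\,\mu_B=\mu_Q\,\mu_P^* .
\end{equation}
\end{proposition}

\begin{example}
For $\V=\V_n$ in $\Rep(GL_n(\F_q))$, the morphism $\mu_A$ sends a tuple $\vec v$ of vectors in $\F_q^n$ to $A\vec v$, and $\mu_A^*$ sends a tuple to the formal sum of its preimages. Both sides of \eqref{eq:square} send $\vec v$ to the formal sum of all $\vec w$ with $C\vec w=B\vec v$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:square}]
Change the bases of $X,Y,Z,U$ by invertible matrices $\alpha,\beta,\gamma,\delta$. Then $B,C,P,Q$ become
$\gamma B\alpha^{-1}$, $\gamma C\beta^{-1}$, $\alpha P\delta^{-1}$, $\beta Q\delta^{-1}$.
By Lemma \ref{lem:orth}, the factors $\mu_\gamma$ and $\mu_\delta$ cancel, and each side $f$ of \eqref{eq:square} is replaced by $\mu_\beta f\mu_\alpha^{-1}$. Since $B$ and $C$ determine $(P,Q)$ up to such a $\delta$, the validity of \eqref{eq:square} depends only on the isomorphism class of the diagram $X\to Z\leftarrow Y$. Furthermore, if \eqref{eq:square} holds for two diagrams, then it holds for their direct sum, by taking tensor products.

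Now choose complements
$$X=X'\oplus\Ker B,\qquad Y=C^{-1}(BX)\oplus Y',\qquad Z=(BX+CY)\oplus Z'.$$
Then $C$ is injective on $Y'$ and $Z=BX\oplus CY'\oplus Z'$. So our diagram is the direct sum of
$$X'\xrightarrow{\ \sim\ }BX\longleftarrow C^{-1}(BX),\qquad\quad
\Ker B\longrightarrow CY'\xleftarrow{\ \sim\ }Y',\qquad\quad
0\longrightarrow Z'\longleftarrow0 .$$
This leaves three cases.
\begin{itemize}
\item $B=I$. We may take $P=C$ and $Q=I$, and both sides are $\mu_C^*$.
\item $C=I$. We may take $P=I$ and $Q=B$, and both sides are $\mu_B$.
\item $X=Y=0$. Then $U=0$, the right hand side is $\id_\triv$, and the left hand side is $(z^*z)^{\otimes\dim Z}$. As $z$ is a morphism of coalgebras,
\[z^*z=ev\,(z\otimes z)=\eps^*mm^*z=\eps^*z=\id_\triv .\qedhere\]
\end{itemize}
\end{proof}

\section{Universal property}\label{sec:univ}

\subsection{Construction of the functor}

\begin{theorem}\label{thrm:main}
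Let $\cC$ be a Karoubi additive SM category, not necessarily rigid, and let $\V$ be an $\F_q$-linear Frobenius space of dimension $t$ in $\cC$. There is a SM functor
$$F_{\V}:\kar\longrightarrow\cC,\qquad \V_t\longmapsto\V,$$
which takes the structure morphisms of $\V_t$ to those of $\V$. The axioms \ref{ax:extra} need not be assumed.
\end{theorem}

\begin{proof}
A \emph{parametrization} of $L\subset\F_q^s\oplus\F_q^k$ is a pair of matrices $(A,B):\F_q^n\to\F_q^s\oplus\F_q^k$ with image $L$. Choose an injective one, and set
$$F([k])=\V^{\otimes k},\qquad F(h_L)=\mu_B\,\mu_A^* .$$
Any other parametrization $(A',B')$ of $L$ equals $(AE,BE)$ for a surjective matrix $E$. So by Lemma \ref{lem:surj},
\begin{equation}\label{eq:param}
\mu_{B'}\,\mu_{A'}^*=\mu_B\,\mu_E\,\mu_E^*\,\mu_A^*=t^{\dim\Ker(A',B')}\,F(h_L).
\end{equation}
In particular, $F(h_L)$ does not depend on the choice made. We extend $F$ linearly.

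Let $(A,B)$ and $(C,D)$ be injective parametrizations of $L\subset\F_q^s\oplus\F_q^k$ and $M\subset\F_q^k\oplus\F_q^l$. Complete $B,C$ to a cartesian square by matrices $P,Q$ with source $U$. Then $u\mapsto(APu,BPu,DQu)$ is an isomorphism of $U$ onto $N(M,L)$. Hence $(AP,DQ)$ is a parametrization of $M\diamond L$ with kernel of dimension $e(M,L)$. By Proposition \ref{prop:square} and \eqref{eq:param},
$$F(h_M)\,F(h_L)=\mu_D\,\mu_C^*\,\mu_B\,\mu_A^*=\mu_{DQ}\,\mu_{AP}^*=t^{e(M,L)}F(h_{M\diamond L})=F(h_M\circ h_L).$$

The direct sum of injective parametrizations of $L$ and $L'$ is one of $L\oplus L'$, so $F$ respects tensor products. The graph of a matrix $A$ is parametrized by $(I,A)$ and the reversed graph by $(A,I)$, so $F$ sends them to $\mu_A$ and $\mu_A^*$. By Lemma \ref{lem:mu}, $F$ therefore preserves identities, symmetries and structure morphisms. Thus $F:\T\to\cC$ is a SM functor. As $\cC$ is Karoubi additive, $F$ extends to a SM functor $F_{\V}$ on the additive Karoubi envelope $\kar$.
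\end{proof}

\subsection{Consequences}\label{ssec:cor}

\begin{corollary}\label{cor:redundant}
For a Frobenius algebra of dimension $t$, the axioms \ref{ax:lin} and \ref{ax:coalg} imply \ref{ax:extra}.
\end{corollary}

\begin{proof}
The identities \ref{ax:extra} hold for $\V_t$ by Example \ref{ex:Vt}. Apply to them the functor $F:\T\to\cC$ constructed above.
\end{proof}

We also obtain the more precise form of the universal property given in \cite[Section 8.1]{EAH}.

\begin{corollary}\label{cor:equiv}
Let $\cC$ be Karoubi additive. Then $F\mapsto F(\V_t)$ is an equivalence from the groupoid of SM functors $\kar\to\cC$ to the groupoid of $\F_q$-linear Frobenius spaces of dimension $t$ in $\cC$.
\end{corollary}

\begin{proof}
Essential surjectivity is Theorem \ref{thrm:main}.

Next we check that the structure morphisms generate $\T$ as a $\C$-linear SM category. Multiplication by a matrix $A$ amounts to copying, permuting, scaling and adding coordinates. So $h_A$ is built from symmetries and the graphs of the maps \eqref{eq:elementary}. If $J:\F_q^n\to\F_q^{s+k}$ is injective with image $L$, then
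$$h_L=\bigl(ev_{[s]}\otimes\id_{[k]}\bigr)\circ\bigl(\id_{[s]}\otimes(h_J\circ\eps^{\otimes n})\bigr).$$
No factor $t$ occurs here, since in both compositions the middle variable is determined by the outer ones. The morphism $ev_{[s]}$ is $(\eps^*m)^{\otimes s}$ composed with a permutation, so the claim follows.

Let now $\phi:F(\V_t)\to F'(\V_t)$ be an isomorphism commuting with the structure morphisms. The morphisms $\phi^{\otimes k}$ commute with the generators, so they form a monoidal natural isomorphism on $\T$. It is the only one which restricts to $\phi$ on $\V_t$, and it extends uniquely to the additive Karoubi envelope.
\end{proof}

\begin{remark}
The proofs remain valid word for word with any field in place of $\F_q$ and any commutative ring in place of $\C$. Taking the ring $\End(\triv)$, one can also treat a Frobenius space whose dimension is not a complex scalar.
\end{remark}

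\end{document}
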